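\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spr}{\operatorname{spr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Elliptic Geometry of the Partition Function Zeros\\ of Loop and Potts Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
B\"ohm, Jacobsen, Jiang and Zhang observed that the zeros of the torus partition function of the completely-packed loop model, in the plane of complex loop weight $\m$, condense on an inner bubble, a necklace, and branches running to infinity. They conjectured limiting curves for the first two. We show that their necklace curve is the level set $|k|=1$ of an elliptic modulus $k(\m)$. In an explicit region, which contains all complex $|\m|\ge7$ and all real $|\m|>2$, we prove that for large width $L$ the condensation curves are exactly $L-2$ branches, asymptotic to the rays of $k$. These branches become dense as $L\to\infty$, and we find the sharp length of the torus at which zeros appear on them. We also prove one half of the necklace conjecture: every limiting distribution of zeros separates the interior of the conjectured curve from infinity.
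\end{abstract}

\tableofcontents

\section{Introduction}

Integrability gives many exact eigenvalues of a transfer matrix, but it does not say which of them is the largest. For positive weights this is settled by the Perron--Frobenius theorem. For complex weights there is no such tool. Yet this is what one must know to locate partition function zeros, since on long strips they condense where two dominant eigenvalues have equal modulus \cite{BKW,Sokal}.

In \cite{BJJZ} the relation between the affine Temperley--Lieb algebra and the XXZ Bethe equations was used to compute the partition function $Z(L,N)$ of the completely-packed loop model on the $L\times N$ torus, for $L\le10$. The condensation curves in the plane of the loop weight $\m$ were traced numerically for $L\le14$. They consist of a bubble through $\m=0$ and $\m=-2$, a surrounding necklace, and branches extending to infinity. A conformal field theory hypothesis led to the conjecture that, as $L\to\infty$, the bubble and the necklace tend to
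\begin{equation}\label{B12}
\cB_1=-2\cos\Big(\frac{\pi}{2+i\mathbb R}\Big),\qquad \cB_2=-2\cos\Big(\frac{\pi}{1+i\mathbb R}\Big).
\end{equation}
No prediction was made for the branches. The curve $\cB_2$ has since been used as the expected boundary of the critical domain of loop models \cite{JRS,JW}, but we know of no proof of any part of this picture. Outward branches in related Potts and chromatic problems have been studied at small width and through series expansions \cite{CS,JRSalas,SS}.

In this paper we determine the outer part of the picture for all large $L$, with proofs. Write $\m=x+x^{-1}$ with $|x|<1$, let $\Omega$ be the exterior of $\cB_2$ in the Riemann sphere, and set
\begin{equation}\label{kdef}
k=4x\prod_{n\ge1}\Big(\frac{1+x^{4n}}{1+x^{4n-2}}\Big)^4 .
\end{equation}
We shall define an explicit domain $\cM\subset\Omega$ which contains all complex $|\m|\ge7$ and all real $|\m|>2$. For comparison, $\cB_2$ passes through $\pm2$ and $\pm2i\sinh\frac\pi2\approx\pm4.6\,i$. Our results are the following.
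\begin{enumerate}
\item The function $k$ maps $\Omega$ conformally onto the unit disc, so that $\cB_2$ is a level curve $|k|=1$ (Lemma~\ref{lem:k}).
\item On compact subsets of $\cM$, for large $L$, the condensation curves are exactly $L-2$ analytic branches, asymptotic to the rays $\arg k=\text{const}$ (Theorem~\ref{thm:branches}). The limit of the condensation curves thus contains all of $\cM$, and is not a union of curves.
\item If $N\ge L\to\infty$ and $L^{-1}\log N\to s$, the zeros of $Z(L,N)$ fill the part $|k|>e^{-2s}$ of $\cM$ and avoid the part $|k|<e^{-2s}$ (Theorem~\ref{thm:finite}).
\item For any limit of the density of zeros, the unbounded component $V$ of the complement of its support satisfies $\cM\subset V\subset\Omega$ (Theorem~\ref{thm:necklace}).
\end{enumerate}
For the outer edge of the necklace, the conjecture of \cite{BJJZ} says that $V=\Omega$. We prove the inclusion $V\subset\Omega$ in full, and the opposite inclusion only on $\cM$. We prove nothing about $\cB_1$.

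For real $\m>2$ the quantities that appear here are classical. The free energy and the exponentially small splitting of the two largest eigenvalues are due to Baxter \cite{Bax73a,Bax73b,Baxbook}. The number $-\log k$ is the inverse correlation length of the Potts model with $Q=\m^2$, computed in \cite{BW} and established rigorously in \cite{DC}. Contour expansions \cite{Biskup} describe zeros near first-order transitions, but apply only at very large values of the parameter. Our tools also have a history. We use the inversion identity \cite{Stroganov,Pearce} and the description of excitations by their zeros \cite{KZ}, as well as a nonlinear integral equation of the kind found in \cite{KBP,DGKS}. What we add is a bound on the remainder of the inversion identity for \emph{all} eigenvalues at complex $\m$, a construction of Bethe states on curved contours throughout $\Omega$, and a comparison of Green's functions that converts these states into a statement about $\cB_2$.

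Section~\ref{sec:model} recalls the model, and section~\ref{sec:elliptic} sets up the elliptic geometry. In section~\ref{sec:inversion} we classify the spectrum in $\cM$. Bethe states are constructed in section~\ref{sec:bethe}. The results on zeros, and their extension to the Potts model, are in section~\ref{sec:zeros}. We conclude in section~\ref{sec:conclusion}. The appendix contains the estimate of the size of $\cM$.

\section{The loop model and the XXZ spin chain}\label{sec:model}

\subsection{Torus partition function}

Let $L$ and $N$ be even. Each vertex of the $L\times N$ torus is split in one of the two non-crossing ways, and each loop has weight $\m$. The partition function decomposes over the standard modules with $2j$ through-lines \cite{DFSZ,RJ,BJJZ}:
\begin{equation}\label{Z}
Z(L,N)=\sum_{j=0}^{L/2}\sum_\rho D_{j,\rho}(\m)\,\tr t_{j,\rho}^{\,N}.
\end{equation}
For $j=0$ there is one term, with $D=1$ and $\rho=x$. Here $\rho+\rho^{-1}$ is the weight of a non-contractible loop. For $j\ge1$, $\rho^2$ runs over the $j$-th roots of unity. We need only two properties of the multiplicities, both visible in their explicit form \cite[section 4.1]{BJJZ}. Each $D_{j,\rho}$ is a polynomial with positive leading coefficient, and $|D_{j,\rho}|\le C^j$ for bounded $\m$.

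A row has $2^L$ configurations, and each loop that it closes uses one of the $L/2-j$ arcs of the link state. The spectral radii of the matrices in \eqref{Z} therefore obey
\begin{equation}\label{crude}
\spr t_{j,\rho}\le 2^L\max(1,|\m|)^{L/2-j}.
\end{equation}
As in \cite{BJJZ}, the \emph{condensation curves} are the loci where two distinct eigenvalue branches in \eqref{Z} have the same, maximal, modulus.

\subsection{Transfer matrix and Bethe ansatz}

Put $\zeta=z^2$ and take the six-vertex weights
\begin{equation}\label{weights}
\mathsf a=z^{-1}-xz,\qquad \mathsf b=xz^{-1}-z,\qquad \mathsf c=x^{-1/2}(1-x^2).
\end{equation}
Let $T(\zeta)$ be the transfer matrix on $(\mathbb C^2)^{\otimes L}$, with twist $\operatorname{diag}(\rho,\rho^{-1})$ in the auxiliary space. It is a Laurent polynomial in $\zeta$, $x$ and $\rho$, and the matrices $T(\zeta)$ commute. On the sector with $M=L/2-j$ down spins,
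\[
(-1)^M(1-x)^{-L}\,T(1)
\]
has the same characteristic polynomial as $t_{j,\rho}$ \cite{BKWu,MDSA}. The factor $(-1)^M$ compensates for $\mathsf b=-\mathsf a$ at $z=1$. The sign of $\rho$ plays no role in \eqref{Z}, because $N$ is even.

We use the Bethe ansatz in the following standard form \cite{Baxbook,KBI}. Let $Q(\zeta)=\prod_{i=1}^M(\zeta-\zeta_i)$ have distinct nonzero roots, with $\zeta_i\ne x^{\pm1}$ and $\zeta_i\ne x^2\zeta_l$. Put
\begin{equation}\label{TQ}
T_1=\rho\,\mathsf a^Lx^{M}\frac{Q(\zeta/x^2)}{Q(\zeta)},\qquad
T_2=\rho^{-1}\mathsf b^Lx^{-M}\frac{Q(x^2\zeta)}{Q(\zeta)} .
\end{equation}
If $T_1+T_2$ has no pole at the $\zeta_i$, it is an eigenvalue of $T(\zeta)$, provided that the wave function
\begin{equation}\label{psi}
\psi(y_1,\dots,y_M)=\sum_{\pi\in S_M}\operatorname{sgn}\pi\prod_{i<l}\big(1-\m u_{\pi(i)}+u_{\pi(i)}u_{\pi(l)}\big)\prod_i u_{\pi(i)}^{y_i}
\end{equation}
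does not vanish for all $1\le y_1<\dots<y_M\le L$. Here $u_i$ is the value of $\mathsf a/\mathsf b$ at $\zeta_i$.

\section{The elliptic modulus}\label{sec:elliptic}

\subsection{The curve $\cB_2$}

We identify $\m$ with $x$, so that $\m=\infty$ is $x=0$.

\begin{lemma}\label{lem:k}
The function $k$ maps $\Omega$ conformally onto the unit disc. The logarithmic capacity of $\cB_2$ is $4$.
\end{lemma}

\begin{proof}
Write $x=e^{i\gamma}$, with $\Im\gamma>0$ and $|\Re\gamma|\le\pi$. The curve $\cB_2$ is $\m=-2\cos\pi g$ with $|g-\frac12|=\frac12$. Since $\m=2\cos\gamma$, the domain $\Omega$ is given by the two inequalities $|\gamma\pm\frac\pi2|>\frac\pi2$.

By \eqref{kdef}, $k^2=\lambda(2\gamma/\pi)$, where $\lambda$ is the modular lambda function. It maps the ideal triangle with vertices $\infty,0,1$ conformally onto the upper half-plane, and these vertices go to $0,1,\infty$. Reflection in the unit circle centred at $1$ preserves the triangle and exchanges $\infty$ with $1$, so it corresponds to $\lambda\mapsto1/\bar\lambda$. Hence $k$ maps the part $0<\Re\gamma<\frac\pi2$ of $\Omega$ conformally onto a quarter of the unit disc. The symmetries $k(\bar x)=\overline{k(x)}$ and $k(-x)=-k(x)$ give the first claim. The second follows from $k\sim4/\m$ at infinity.
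\end{proof}

\subsection{The physical annulus}

Define
\begin{equation}\label{pdef}
p(\zeta)=\prod_{n\ge0}\frac{1-x^{4n+1}\zeta}{1-x^{4n+3}\zeta},\qquad\text{so that}\qquad p(\zeta)p(x^2\zeta)=1-x\zeta,
\end{equation}
and
\begin{equation}\label{wE}
w(\zeta)=\zeta\,\frac{p(1/\zeta)^2}{p(\zeta)^2},\qquad
E(\zeta)=-w(x\zeta)=\frac{x(1-\zeta)(1-\zeta^{-1})}{p(x\zeta)^2p(x/\zeta)^2}.
\end{equation}
Then $w(x^2\zeta)=1/w(\zeta)$, $w(\pm1)=\pm1$, $E(1/\zeta)=E(\zeta)$ and $E(-1)=k$. Thus $E$ is an elliptic function of degree two on $\mathbb C^*/x^{4\mathbb Z}$. Its critical points are $1,x^2,-1,-x^2$, with critical values $0,\infty,k,1/k$.

\begin{lemma}\label{lem:geom}
Let $x\in\Omega$, $x\ne0$.
\begin{enumerate}
\item[(i)] The set $|w|=1$ is a disjoint union of curves $x^{2n}\cC$, $n\in\mathbb Z$. Here $\cC$ is a Jordan curve around the origin through $\pm1$, which $w$ maps bijectively onto the unit circle. The curve $x^2\cC$ lies inside $\cC$, and $|w|<1$ between them.
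\item[(ii)] The annulus $\cD$ between $x\cC$ and $x^{-1}\cC$ contains $1$. Its Green's function with pole at $1$ is $-\frac12\log|E|$. Let $\omega=d\arg w/2\pi$, a probability measure on $\cC$. Then the harmonic measure from $1$ is the image of $\frac12\omega$ on each of the two curves $x^{\pm1}\cC$.
\item[(iii)] We have $\cC\subset\cD$. At the point of $\cC$ where $w=e^{2i\varphi}$, the value of $E$ is the solution in the unit disc of
\begin{equation}\label{disp}
\frac{E}{(1+E)^2}=\frac{k\sin^2\varphi}{(1+k)^2}.
\end{equation}
It satisfies $|E|\le|k|$, with equality only at $\zeta=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $x$ we have $w=\zeta(1+O(x))$ near the unit circle. This gives the curves $\cC$ and $x^2\cC$, and there are no others on the torus because $w$ has degree two. For $0<|k|<1$ no critical value of $w$ lies on the unit circle. The level set therefore moves by an isotopy as $x$ varies in the connected set $\Omega\setminus\{0\}$. This proves (i), and shows that $1$ stays in $\cD$.

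The set $|E|=1$ is the union of the curves $x^{2n+1}\cC$. So $|E|<1$ on $\cD$, where $E$ has only the double zero at $1$. This identifies the Green's function. The harmonic measure is $|d\arg E|/4\pi$, and $E(x^{\pm1}\zeta)=-w(\zeta)^{\mp1}$ gives (ii).

The functions $E+E^{-1}+2$ and $2-w-w^{-1}$ are elliptic of degree two on $\mathbb C^*/x^{2\mathbb Z}$. The first has a double pole at $1$ and a double zero at $x$, and the second has the opposite divisor. Their product is constant, and evaluation at $-1$ gives \eqref{disp}. The Koebe function $u/(1+u)^2$ is univalent on the unit disc and maps each disc $|u|<r\le1$ onto a starlike domain. So \eqref{disp} has a solution of modulus at most $|k|$, with equality only for $\sin^2\varphi=1$. The other solution is its inverse. Since $\cC$ is connected and $E(1)=0$, the small solution is taken everywhere on $\cC$.
\end{proof}

In particular $p$ has no zeros or poles inside $x^{-1}\cC$. The free energy and the splitting of the leading eigenvalues will be expressed through
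\begin{equation}\label{kappa}
\kappa=\frac{p(x^2)^2}{x^{1/2}(1-x)},\qquad h_L=\int_{\cC}E^{L/2}\,d\omega .
\end{equation}
Only $|\kappa|$ and even powers of $\kappa$ will occur. By \eqref{disp}, $\log(E/k)=-\frac{1+k}{1-k}t^2+O(t^4)$ at $\varphi=\frac\pi2+t$. Laplace's method then gives, locally uniformly in $|k|<1$,
\begin{equation}\label{laplace}
h_L=k^{L/2}\sqrt{\frac{2(1-k)}{\pi L(1+k)}}\;\big(1+O(L^{-1})\big).
\end{equation}

\paragraph{Conventions for estimates.}
Below, $K$ is a compact subset of $\Omega$ or of $\cM$. After enlarging it, we take it to be the closure of a connected neighbourhood of $x=0$. Constants depend only on $K$, and $L$ is large in terms of $K$. We allow twists with
\[
R:=\max(|\rho|,|\rho|^{-1})\le 2/|x| .
\]
On $K$ the ratio $|k/x|$ is bounded above and below, and $|k|$ is bounded away from $1$. Hence powers of $R$ and $L$ can be absorbed into factors $|k|^{cL}$ by decreasing $c>0$.

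For a small $\delta\in(0,\frac14)$, let $\cA$ be the component containing $\cC$ of the set $|k|^\delta\le|w|\le|k|^{-\delta}$. Its inner and outer boundaries are $\Gamma_-$ and $\Gamma_+$. We choose $\delta$ so small that $\cA\subset\cD$ for all $x\in K\setminus\{0\}$. As $x\to0$, the curves $\Gamma_\mp$ are asymptotically circles of radii $|4x|^{\pm\delta}$, and on $\cA$ both $E$ and $p(\zeta^{\pm1})-1$ are $O(|x|^{1-\delta})$. This keeps the estimates uniform down to $x=0$.

\section{The inversion identity and the spectrum}\label{sec:inversion}

\subsection{A bound on the remainder}

Fusion of two auxiliary spaces \cite{KR,Pearce} gives the operator identity
\begin{equation}\label{inv}
T(x\zeta)\,T(\zeta/x)=\Big(\frac{d(\zeta)}{x}\Big)^{L}\big(1+Y(\zeta)\big),\qquad d(\zeta)=(1-x^2\zeta)(1-x^2/\zeta),
\end{equation}
where
\begin{equation}\label{Y}
Y(\zeta)=\Big(\frac{x^2A_0}{d(\zeta)}\Big)^{L}\tr_{\mathbb C^3}\big[\operatorname{diag}(\rho^2,1,\rho^{-2})\,\sL_1\cdots\sL_L\big],\qquad A_n=x^{-n}z^{-1}-x^nz .
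\end{equation}
The spin-one operator $\sL=\sL(z)$ acts on $\mathbb C^3\otimes\mathbb C^2$. It multiplies $|{+}{\uparrow}\rangle$ and $|{-}{\downarrow}\rangle$ by $A_1$. On each of the pairs $(|{+}{\downarrow}\rangle,|0{\uparrow}\rangle)$ and $(|{-}{\uparrow}\rangle,|0{\downarrow}\rangle)$ it acts by
\begin{equation}\label{block}
\begin{pmatrix}A_{-1}&b\\ b&A_0\end{pmatrix},\qquad b^2=x^{-3}(1-x^2)(1-x^4).
\end{equation}
With the Euclidean operator norm, define
\begin{equation}\label{beta}
\beta(x)=\max_{|\zeta|=|x|}\frac{\|x^{3/2}\sL(z)\|}{|p(x^3\zeta)\,p(x^3/\zeta)|}.
\end{equation}
This function is continuous on $|x|<1$, with $\beta(0)=1$; see the appendix.

\begin{lemma}\label{lem:Y}
For $|x|\le|\zeta|\le|x|^{-1}$ we have $\|Y(\zeta)\|\le3R^2\big(\beta^2|E(\zeta)|\big)^{L/2}$.
\end{lemma}

\begin{proof}
By \eqref{pdef} and \eqref{wE},
\[
\frac{Y(\zeta)}{E(\zeta)^{L/2}}=\pm\Big(\frac{x^{3/2}}{p(x^3\zeta)p(x^3/\zeta)}\Big)^L\tr_{\mathbb C^3}\big[\operatorname{diag}(\rho^2,1,\rho^{-2})\,\sL_1\cdots\sL_L\big].
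\]
This is holomorphic on the annulus. The trace is a sum of three blocks of a product, so on $|\zeta|=|x|$ the norm is at most $3R^2\beta^L$.

On $|\zeta|=|x|^{-1}$ we first transpose in all $L$ quantum spaces, which preserves the norm. Partial transposition turns $\sL$ into a direct sum of scalars $A_{-1}$ and of blocks \eqref{block} with $A_1$ in place of $A_{-1}$. Since $A_n(1/z)=-A_{-n}(z)$, this operator has the same norm as $\sL(1/z)$. The same bound follows, and the maximum principle finishes the proof.
\end{proof}

We now define $\cM$ as the connected component of $x=0$ in the open set
\begin{equation}\label{M}
\Big\{x\in\Omega:\ \beta(x)^2|k(x)|<1,\ \ \max_{|\zeta|=1}|E(\zeta)|<1\Big\}.
\end{equation}

\begin{proposition}\label{prop:size}
The domain $\cM$ contains all complex $\m$ with $|\m|\ge7$ and all real $\m$ with $|\m|>2$.
\end{proposition}

The proof is in the appendix.

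\subsection{Classification of the eigenvalues}

The function $T_\infty(\zeta)=x^{-L/2}[p(x^2\zeta)p(x^2/\zeta)]^L$ solves \eqref{inv} with $Y=0$, and it has no zeros or poles on $\overline\cD$. Triangularize the commuting family $T(\zeta)$, and let $\tau(\zeta)$ be a diagonal entry of $T(\zeta)/T_\infty(\zeta)$. We call it a normalized eigenvalue. It satisfies
\begin{equation}\label{invtau}
\tau(x\zeta)\,\tau(\zeta/x)=1+Y(\zeta),
\end{equation}
where $Y$ now denotes the corresponding eigenvalue. The associated eigenvalue of the loop transfer matrix is $(-1)^M\kappa^L\tau(1)$.

\begin{theorem}\label{thm:class}
Let $K\subset\cM$ be compact and $L$ large. Every normalized eigenvalue has an even number $n$ of zeros $v_1,\dots,v_n$ in $\cD$. They satisfy $|E(v_i)|<|k|^\delta$, and
\begin{equation}\label{jensen}
\log|\tau(1)|=\frac12\sum_{i=1}^n\log|E(v_i)|+O(|k|^{\delta L/4}).
\end{equation}
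For each even $n$, exactly $2\binom Ln$ of the $2^L$ eigenvalues have $n$ zeros. In the sector $j$ one has $n\ge2|j|$.
\end{theorem}

\begin{proof}
The second condition in \eqref{M} says that $|w|\ne1$ on the circles $|\zeta|=|x|^{\pm1}$, so $\cC$ lies strictly between them. On $\cC$ we have $\beta^2|E|\le\beta^2|k|<1$. Decreasing $\delta$, we may assume that $\cA$ also lies between these circles and that $\beta^2|E|\le|k|^\delta$ on $\cA$. Lemma~\ref{lem:Y} then gives
\[
\|Y\|\le|k|^{\delta L/4}<\tfrac12\qquad\text{on }\cA .
\]
By \eqref{invtau}, $\tau$ has no zeros on $x^{\pm1}\cA$. These two bands contain all points of $\overline\cD$ with $|E|\ge|k|^\delta$, which proves the bound on the zeros.

The winding numbers of $\tau$ along $x^{-1}\cC$ and $x\cC$ have difference $n$, and their sum is zero by \eqref{invtau}. They are therefore $\pm n/2$, and $n$ is even. The Poisson--Jensen formula in $\cD$, with Lemma~\ref{lem:geom}(ii), reads
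\[
\log|\tau(1)|=\frac12\sum_i\log|E(v_i)|+\frac12\int_\cC\log|1+Y|\,d\omega .
\]
This gives \eqref{jensen}.

To count, consider the operator
\[
\cN=-\frac1{\pi i}\oint_{x\cC}T(\zeta)^{-1}\,dT(\zeta).
\]
Its eigenvalues are the integers $n$. It is continuous in $(x,\rho)$ on a connected set, so its characteristic polynomial in each sector is constant. Take $\rho=1$, $\zeta=x\xi$ and $x\to0$. The weights \eqref{weights}, multiplied by $x^{1/2}$, tend to $(\xi^{-1/2},0,1)$. Hence $x^{L/2}T(x\xi)$ tends to the one-site shift times $\xi^{-\cN_0/2}$, where $\cN_0$ counts the pairs of equal neighbouring spins. It follows that $\cN\to\cN_0$. There are $2\binom Ln$ spin configurations with $\cN_0=n$, and each of them has $2|j|\le n$.
\end{proof}

In particular, exactly two eigenvalues have no zeros. Both belong to $j=0$ and have $|\tau(1)|=1+o(1)$. Every other eigenvalue satisfies
\begin{equation}\label{gap}
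|\tau(1)|\le|k|^{\delta n/4},\qquad n\ge2 .
\end{equation}

\section{Bethe states at complex loop weight}\label{sec:bethe}

We next construct some eigenvalues in the whole of $\Omega$. Their Bethe roots lie near the curve $\cC$, which in general is not a circle.

\begin{proposition}\label{prop:bethe}
Let $K\subset\Omega$ be compact. There are $c,\varepsilon_0>0$ such that the following holds on $K\setminus\{0\}$ for large $L$.
\begin{enumerate}
\item[(a)] For $R\le2/|x|$, the matrix $t_{0,\rho}$ has two eigenvalues $\Lambda_\pm$, holomorphic in $(x,\rho)$, with
\begin{equation}\label{Lpm}
\log\big(\pm\Lambda_\pm/\kappa^L\big)=\pm\tfrac12(\rho+\rho^{-1})\,h_L+O\big(|k|^{(1/2+c)L}\big).
\end{equation}
\item[(b)] For $1\le j\le\varepsilon_0L$, the matrix $t_{j,1}$ has an eigenvalue $\Lambda$ with
\begin{equation}\label{Lj}
\log|\Lambda|=L\log|\kappa|+j\log|k|+O(j^2/L).
\end{equation}
\end{enumerate}
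\end{proposition}

The proof occupies the rest of this section. We treat both cases together, with $j=0$ in (a) and $\rho=1$ in (b).

\subsection{The fixed point}

The unknowns are a continuous function $f$ on $\partial\cA$ with $\|f\|_\infty\le1$, and $2j$ holes $\theta_l=-e^{s_l}$ with $|s_l|\le s_0$. Here $s_0$ is a small constant. Orient $\partial\cA$ as the boundary of $\cA$ and put
\[
F(\zeta)=\frac1{2\pi i}\oint_{\partial\cA}\frac{f(y)\,dy}{y-\zeta},
\]
\[
G_+(\zeta)=\sum_{n\ge1}(-1)^n\big[F(x^{2n}\zeta)-F(0)\big],\qquad
G_-(\zeta)=-\sum_{n\ge1}(-1)^nF(x^{-2n}\zeta).
\]
For $\zeta\in\overline\cD$ and $n\ge1$, the points $x^{2n}\zeta$ lie strictly inside $\Gamma_-$, and the points $x^{-2n}\zeta$ lie strictly outside $\Gamma_+$. The series converge geometrically. So $G_\pm$ are holomorphic and $O(\|f\|_\infty)$ on $\overline\cD$, with $G_+$ extending inwards and $G_-$ outwards. For a sign $\sigma=\pm1$ define
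\begin{align*}
\alpha_+(\zeta)&=-L\log p(\zeta)-\sum_l\log p(x\zeta/\theta_l)+G_+(\zeta),\\
\alpha_-(\zeta)&=L\log p(1/\zeta)+\sum_l\log p(x\theta_l/\zeta)+G_-(\zeta),\\
a_0&=\sigma\rho^{-1}\exp\Big(-\tfrac12\sum_ls_l-\tfrac12F(0)\Big),
\end{align*}
and
\begin{equation}\label{afun}
\fa(\zeta)=a_0\,\zeta^{L/2+j}e^{\alpha_++\alpha_-}=a_0\,w^{L/2}\,\zeta^j\prod_l\frac{p(x\theta_l/\zeta)}{p(x\zeta/\theta_l)}\;e^{G_++G_-}.
\end{equation}
The zeros and poles of the hole factors are close to the points $-x^{\pm2n}$, $n\ge1$, which lie outside $\overline\cD$. Hence $\alpha_+$ is holomorphic on and inside $\Gamma_+$, with $\alpha_+(0)=0$. Likewise $\alpha_-$ is holomorphic on and outside $\Gamma_-$, with $\alpha_-(\infty)=0$.

We impose the equations
\begin{equation}\label{nlie}
f=\log(1+\fa)\ \text{ on }\Gamma_-,\qquad f=\log(1+\fa^{-1})\ \text{ on }\Gamma_+ .
\end{equation}
In case (b) we also require $\fa(\theta_l)=-1$, in the following form. Write $w(-e^s)=-e^{W(s)}$, where $W(0)=0$ and $W'(0)$ is bounded away from zero. Choose $\sigma=-(-1)^{L/2+j}$. Then $\fa(-e^s)=-e^{\Xi(s)}$, with
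\[
\Xi(s)=\tfrac L2W(s)+\sum_l\Big[\frac{s-s_l}2+\log\frac{p(xe^{s_l-s})}{p(xe^{s-s_l})}\Big]+(G_++G_-)(-e^s)-\tfrac12F(0),
\]
and we impose
\begin{equation}\label{holes}
\Xi(s_l)=2\pi i\,l,\qquad l=1,\dots,2j .
\end{equation}

By \eqref{afun}, $|\fa|^{\pm1}\le C^{j+1}R\,|k|^{\delta L/2}$ on $\Gamma_\mp$. If $\varepsilon_0$ is small, the right-hand sides of \eqref{nlie} are therefore at most $|k|^{\delta L/4}$ in modulus. Their Lipschitz constant in $(f,s)$, for the supremum norm, is $O(L|k|^{\delta L/4})$. Solving \eqref{holes} for the term $\frac L2W(s_l)$ and applying $W^{-1}$ gives a map whose values and Lipschitz constant are both $O(j/L)$.

The combined map is thus a contraction. Its unique fixed point has
\begin{equation}\label{small}
\|f\|_\infty\le|k|^{\delta L/4},\qquad s_l=O(j/L),
\end{equation}
and the $\theta_l$ are distinct by \eqref{holes}. The solution depends holomorphically on $(x,\rho)$. Indeed, the contours may be frozen locally in the parameters: by Cauchy's theorem and uniqueness, a small deformation of $\Gamma_\pm$ does not change $\fa$.

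\subsection{The Bethe equations}

The function $F$ jumps by $f$ on entering $\cA$. By \eqref{nlie}, the three expressions
\begin{equation}\label{Pi}
\Pi(\zeta)=\begin{cases}
a_0^{-1}e^{-\alpha_+-F}&\text{inside }\Gamma_-,\\
a_0^{-1}(1+\fa)\,e^{-\alpha_+-F}&\text{in }\cA,\\
\zeta^{L/2+j}e^{\alpha_--F}&\text{outside }\Gamma_+
\end{cases}
\end{equation}
glue to an entire function. It is therefore a monic polynomial of degree $L/2+j$, whose roots are the zeros of $1+\fa$ in $\cA$. These are simple, because $d\log\fa/d\log w=L/2+O(j+1)$ on $\cA$. Put
\[
H(\zeta)=\prod_l(\zeta-\theta_l),\qquad Q=\Pi/H .
\]
Then $Q$ has $M=L/2-j$ distinct roots. They lie in $\cA\subset\cD$, so they meet the conditions stated before \eqref{TQ}.

From \eqref{pdef} and the definition of $G_\pm$,
\begin{align*}
e^{\alpha_+(\zeta)+\alpha_+(x^2\zeta)}&=(1-x\zeta)^{-L}\,\frac{H(0)}{H(x^2\zeta)}\,e^{F(0)-F(x^2\zeta)},\\
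e^{\alpha_-(\zeta)+\alpha_-(\zeta/x^2)}&=(1-x/\zeta)^{L}\,\frac{H(\zeta/x^2)}{(\zeta/x^2)^{2j}}\,e^{F(\zeta/x^2)} .
\end{align*}
Insert these in \eqref{Pi} and use $a_0^2=\rho^{-2}e^{-F(0)}/H(0)$. We obtain
\begin{equation}\label{Qshift}
Q(x^2\zeta)=\rho^2a_0(1-x\zeta)^Le^{\alpha_+(\zeta)},\qquad
Q(\zeta/x^2)=(\zeta/x^2)^M(1-x/\zeta)^Le^{-\alpha_-(\zeta)} .
\end{equation}
Hence $T_2/T_1=\fa$ in \eqref{TQ}, and $T_1+T_2=T_1(1+\fa)$ has no pole at the roots of $Q$. These are the Bethe equations.

It remains to see that $T_1+T_2$ is an eigenvalue. Fix $L$, keep $\rho$ near $1$, and let $x\to0$. Then $\fa/(a_0\zeta^{L/2+j})\to1$ on $\cA$, while $|a_0|$ stays bounded above and below. The $\zeta_i$ therefore stay separated from each other and from $0$ and $\infty$, and so do the $u_i\simeq-1/\zeta_i$. In \eqref{psi},
\[
\psi(2,4,\dots,2M)=(-\m)^{M(M-1)/2}\Big[\det\big(u_l^{M+i}\big)_{i,l}+o(1)\Big]\ne0 .
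\]
So $T_1+T_2$ is a root of the characteristic polynomial of $T(\zeta)$ on an open set of parameters. By analytic continuation it is a root for all the parameters considered.

\subsection{The eigenvalues}

Evaluating $T_1(1+\fa)$ at $\zeta=1$ with \eqref{Pi} and \eqref{Qshift} gives
\begin{equation}\label{tau1}
\tau(1)=\sigma\,e^{O(\|f\|_\infty)}\prod_l\frac{x^{1/2}e^{-s_l/2}(1-\theta_l)}{p(x\theta_l)\,p(x/\theta_l)} .
\end{equation}
The square of the $l$-th factor is $E(\theta_l)=k(1+O(j/L))$. This proves (b).

For (a) we need more precision. The function $\tau$ has no zeros in $\cA$, by \eqref{Pi}. Between $x\cC$ and $\Gamma_-$ we have $|w|\le|k|^\delta$ by the maximum principle. There $\fa$ is small and $T_1\ne0$, so $\tau\ne0$. The same argument with $T_2$ applies between $\Gamma_+$ and $x^{-1}\cC$. Thus $\tau$ has no zeros on $\overline\cD$.

Since $T_1(x\zeta)T_2(\zeta/x)=(d/x)^L$, we have $1+Y(\zeta)=(1+\fa(x\zeta))(1+1/\fa(\zeta/x))$. On $\cC$, equations \eqref{afun} and \eqref{small} give
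\[
Y=\sigma(-E)^{L/2}(\rho+\rho^{-1})+O\big(|k|^{(1/2+c)L}\big).
\]
As in Theorem~\ref{thm:class}, the winding numbers of $\tau$ vanish, so $\log\tau$ is single-valued on $\overline\cD$. Poisson's formula, with the sign fixed by \eqref{tau1}, yields
\[
\tau(1)=\sigma\exp\Big(\frac12\int_\cC\log(1+Y)\,d\omega\Big).
\]
This is \eqref{Lpm}, with $\pm=\sigma(-1)^{L/2}$. The proof of Proposition~\ref{prop:bethe} is complete.

\section{Zeros of partition functions}\label{sec:zeros}

From now on $\Lambda_\pm$ are taken at the loop-model value $\rho=x$. By \eqref{Lpm} and \eqref{laplace}, on compact subsets of $\Omega$,
\begin{equation}\label{Phi}
\Phi_L:=\log(-\Lambda_+/\Lambda_-)=\m\,h_L\,\big(1+O(|k|^{cL})\big)=L^{-1/2}J(k)\,k^{L/2-1}\big(1+O(L^{-1})\big),
\end{equation}
where
\[
J(k)=\m k\sqrt{\frac{2(1-k)}{\pi(1+k)}} .
\]
The function $J$ is holomorphic and nonzero on the unit disc, and $J(0)>0$.

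\subsection{Condensation curves}

\begin{theorem}\label{thm:branches}
Let $K\subset\cM$ be compact, possibly containing $\infty$, and let $L$ be large. On $K\setminus\{\infty\}$ the eigenvalues $\Lambda_\pm$ are simple and strictly dominate all others in \eqref{Z}. There is a conformal map $\chi_L=k\,(1+O(L^{-1}))$, defined near $K$, such that the condensation curves in $K$ are exactly the $L-2$ branches
\[
\arg\chi_L=\frac{(2\nu+1)\pi}{L-2},\qquad\nu=0,1,\dots,L-3 .
\]
Along the $\nu$-th branch,
\begin{equation}\label{rays}
\arg k=\frac{(2\nu+1)\pi-2\arg J(k)}{L-2}+O(L^{-2}).
\end{equation}
In particular, every point of $\cM$ is a limit of points of the condensation curves as $L\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{Lpm}, $\Lambda_\pm=\pm\kappa^L(1+o(1))$. These two eigenvalues are distinct and violate \eqref{gap}. They are therefore the two zero-free eigenvalues of Theorem~\ref{thm:class}, and all others are smaller by a factor bounded away from $1$. The condensation curves in $K$ are thus given by $\Re\Phi_L=0$.

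By \eqref{Phi}, we can define
\[
\chi_L=\big(\sqrt L\,\Phi_L/J(0)\big)^{2/(L-2)}=k\,\big(J(k)/J(0)\big)^{2/(L-2)}\big(1+O(L^{-2})\big)
\]
holomorphically on a fixed neighbourhood of $K$, including $k=0$. It converges uniformly to $k$, so for large $L$ it is injective near $K$. The equation $\Re\Phi_L=0$ becomes $\Re\chi_L^{(L-2)/2}=0$, which gives the branches and \eqref{rays}.
\end{proof}

\subsection{Tori of finite length}

\begin{theorem}\label{thm:finite}
Uniformly on compact subsets of $\cM\setminus\{\infty\}$, for $N\ge L$ and $L$ large,
\begin{equation}\label{Zasym}
Z(L,N)=2(-\Lambda_+\Lambda_-)^{N/2}\Big[\cosh\big(\tfrac12N\Phi_L\big)+O(e^{-cN})\Big].
\end{equation}
Suppose that $L\to\infty$ and $L^{-1}\log N\to s\in[0,\infty]$. Then:
\begin{enumerate}
\item[(i)] on the part $0<|k|<e^{-2s}$ of $\cM$, $Z(L,N)/\kappa^{LN}\to2$ locally uniformly, so compact subsets are eventually free of zeros;
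\item[(ii)] every point of $\cM$ with $|k|>e^{-2s}$ is a limit of zeros of $Z(L,N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
An eigenvalue with $n$ zeros belongs to a sector $j\le n/2$, so its multiplicity $D_{j,\rho}$ is at most $C^n$ in modulus. There are at most $n^2$ such pairs $(j,\rho)$. By Theorem~\ref{thm:class} and \eqref{gap}, the eigenvalues other than $\Lambda_\pm$ contribute at most
\[
|\kappa|^{LN}\sum_{n\ge2}\binom Ln C^n|k|^{\delta nN/4}=|\kappa|^{LN}\,O(e^{-cN})
\]
to \eqref{Z}. Together with $-\Lambda_+\Lambda_-=\kappa^{2L}(1+o(1))$, this gives \eqref{Zasym}.

In case (i), $N|k|^{L/2}\to0$, and \eqref{Lpm} gives the claim. In case (ii), put $y=N\Phi_L=NJ(0)L^{-1/2}\chi_L^{L/2-1}$. At the given point, $|y|\to\infty$. Changing $\chi_L$ by a relative amount $O(1/L)$, we reach a point where $y$ is an odd multiple of $i\pi$. The disc of radius $1$ around this value of $y$ lifts to a shrinking neighbourhood in the $\m$-plane. On its boundary $|\cosh(y/2)|$ is bounded below, so Rouch\'e's theorem gives a zero of \eqref{Zasym} inside.
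\end{proof}

For real $\m>2$ write $k=e^{-1/\xi}$. The theorem says that complex zeros approach $\m$ when $s>1/(2\xi)$, and stay away from it when $s<1/(2\xi)$. Every real $Q=\m^2>4$ is therefore an accumulation point of zeros of sufficiently long tori.

\subsection{The necklace}

The branches carry a vanishing fraction of the zeros. To describe the macroscopic part, define
\[
U_L=\frac1L\log\max_{j,\rho}\spr t_{j,\rho},\qquad\mu_L=\frac1{2\pi}\Delta U_L .
\]
The function $U_L$ is subharmonic \cite{Ransford}, and $\mu_L$ is the density of zeros per vertex on the condensation curves.

To justify this interpretation, group together the eigenvalue branches whose ratios are constants of modulus one. Let $N\to\infty$ along even integers for which the $N$-th powers of these finitely many constants tend to $1$. This is no restriction if the constants are $\pm1$. The multiplicities within a group cannot cancel identically, because their leading coefficients are positive. Hence $(LN)^{-1}\log|Z|\to U_L$ almost everywhere. These functions are subharmonic and locally bounded above, so they also converge in $L^1_{\rm loc}$. The normalized counting measures of the zeros therefore tend to $\mu_L$.

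By \eqref{crude} the $U_L$ are locally bounded above. By Theorem~\ref{thm:branches} they converge to $\log|\kappa|$ on $\cM$. So every sequence of widths has a subsequence along which $U_L$ converges in $L^1_{\rm loc}$ to a subharmonic function $U$ \cite[Theorem 4.1.9]{Hormander}. Along it, $\mu_L$ converges to $\mu=\Delta U/2\pi$, a compactly supported measure of mass $\frac12$.

\begin{theorem}\label{thm:necklace}
Let $\mu$ be any such limit, and let $V$ be the component of $\infty$ in the complement of its support. Then
\[
\cM\subset V\subset\Omega .
\]
Thus the support of $\mu$ separates the interior of $\cB_2$ from infinity, contains $\m=\pm2$, and has logarithmic capacity at least $4$. Moreover $U\ge\log|\kappa|$ on $\Omega$, and $V=\Omega$ if and only if equality holds throughout $\Omega$.
\end{theorem}

\begin{proof}
Since $U=\log|\kappa|$ on $\cM$, we have $\cM\subset V$. Let $V'$ be the component of $\infty$ in $V\cap\Omega$. Both $U$ and $\log|\kappa|$ are harmonic on $V'\setminus\{\infty\}$, so they agree there.

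Fix a closed disc $B\subset V'\setminus\{\infty\}$, and take $\varepsilon_0$ from Proposition~\ref{prop:bethe} for a compact set containing $B$. For $0<\varepsilon<\varepsilon_0$ consider the subharmonic functions
\[
L^{-1}\log\spr t_{j,1},\qquad j=\lfloor\varepsilon L\rfloor .
\]
Along a further subsequence they converge in $L^1_{\rm loc}$ to a subharmonic function $u$. The definition of $U$, the bound \eqref{crude} and the eigenvalue \eqref{Lj} give
\begin{align*}
u&\le U&&\text{on }\mathbb C,\\
u&\le\big(\tfrac12-\varepsilon\big)\log|\m|+\log2&&\text{for }|\m|>1,\\
u&\ge\log|\kappa|+\varepsilon\log|k|-C\varepsilon^2&&\text{almost everywhere on }B .
\end{align*}
So $v=(U-u)/\varepsilon$ is nonnegative and superharmonic on $V\setminus\{\infty\}$, and $v\ge\log|\m|-O(1)$ at infinity. By the maximum principle on an exhaustion of $V$, the Green's function $G_V$ with pole at $\infty$ exists and satisfies $G_V\le v$. On $B$ this gives $G_V\le-\log|k|+C\varepsilon$. Letting $\varepsilon\to0$ and varying $B$, we find
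\[
G_V\le-\log|k|\qquad\text{on }V' .
\]

Suppose that $V\ne V'$. As $V$ is connected, $V'$ has a boundary point in $V$, and this point lies on $\cB_2$. There $G_V$ is continuous and positive. But $-\log|k|$ tends to zero on approaching $\cB_2$, by Lemma~\ref{lem:k}. This is a contradiction, so $V\subset\Omega$.

The real rays $|\m|>2$ lie in $V$ while $\pm2\notin\Omega$, so $\pm2\in\partial V\subset\operatorname{supp}\mu$. The capacity bound follows from Lemma~\ref{lem:k}. Finally, $U\ge\log|\kappa|$ on $\Omega$ by Proposition~\ref{prop:bethe}(a). If $V=\Omega$, equality holds by the first paragraph of the proof. Conversely, equality makes $U$ harmonic on $\Omega\setminus\{\infty\}$, so that $\Omega\subset V$.
\end{proof}

The function $|\kappa|$ is real-analytic on all of $\mathbb C\setminus[-2,2]$, and has no singularity along $\cB_2\setminus\{\pm2\}$. The theorem shows that the phase it describes nevertheless cannot extend across $\cB_2$. The proof makes no use of conformal field theory.

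\subsection{Further comments}

\paragraph{Comparison with $L=4,6$.}
Expanding \eqref{disp} at small $x$ gives
\[
h_L=\binom L{L/2}x^{L/2}\Big(1-\frac{4L}{L+2}\,x+O(x^2)\Big).
\]
For $L=4$ the two leading eigenvalues found in \cite{BJJZ} are $\m^2+7\m+8$ and $-\m^2-\m$, so that $\Phi_4=6\m^{-1}-16\m^{-2}+\cdots$. For $L=6$ they are
\[
\tfrac12(\m^3+8\m^2+28\m+28)+\tfrac12(\m+2)^2\sqrt{\m^2+48}\quad\text{and}\quad-(\m^3+6\m^2+8\m+2),
\]
so that $\Phi_6=20\m^{-2}-60\m^{-3}+\cdots$. In both cases the two terms agree with $\m h_L$.

\paragraph{The Potts model.}
After removal of a factor $\m^{LN/2}$, the self-dual Potts partition function with $Q=\m^2$ has a decomposition like \eqref{Z} \cite[section 5.2]{BJJZ}. The multiplicities for $j\ge1$ are modified, and the sector $j=1$ cancels against part of the sector $j=0$. There is also an extra term with $j=0$, $\rho=i$ and multiplicity $(Q-1)/2$.

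By Theorem~\ref{thm:class} and \eqref{Lpm}, this extra term has two leading eigenvalues, equal to $\pm\kappa^L(1+O(|k|^{(1/2+c)L}))$. Hence $\Lambda_+$ or $\Lambda_-$ dominates strictly outside the $L-2$ exponentially thin sectors $|\Re\Phi_L|\le|k|^{c'L}|\Phi_L|$, for a small $c'>0$. The Potts condensation curves in $K$ are confined to these sectors. They meet every path crossing a sector, since the dominant eigenvalue differs on its two sides. They therefore also obey \eqref{rays} and become dense in $\cM$. The proof of Theorem~\ref{thm:necklace} uses only sectors with large $j$ and the limit of $U_L$ on $\cM$, so it applies unchanged.

\section{Conclusions and discussion}\label{sec:conclusion}

One conformal coordinate, the modulus $k$, organizes the zeros outside the necklace. Its rays are the outer condensation curves. Its level curves bound the zeros of exponentially long tori. Its unit circle is the curve $\cB_2$, which was obtained in \cite{BJJZ} from a marginality condition on the critical side and appears here as the limit of the massive side.

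By Theorem~\ref{thm:necklace}, the outer edge of the necklace is exactly $\cB_2$ if and only if no eigenvalue exceeds $|\kappa|^L$ by an exponential factor in $\Omega\setminus\cM$. The norm estimate of Lemma~\ref{lem:Y} is too crude to decide this, although the Bethe states of section~\ref{sec:bethe} exist throughout $\Omega$. A sharper bound on the spectral radius of $Y$ along $\cC$ would enlarge $\cM$ with no other change in the argument. The bubble $\cB_1$ is a different problem, since it requires control of gaps of order $1/L$ in the critical phase.

\appendix
\section{The size of the domain $\cM$}

We prove Proposition~\ref{prop:size}. Put $z=x^{1/2}\eta$ with $|\eta|=1$. Then $x^{3/2}\sL$ is a direct sum of two scalars $\eta^{-1}(1-x^3\eta^2)$ and two blocks
\[
\mathsf M=\begin{pmatrix}x^2\eta^{-1}-x\eta&b_0\\ b_0&x\eta^{-1}-x^2\eta\end{pmatrix},\qquad b_0^2=(1-x^2)(1-x^4).
\]
The denominator in \eqref{beta} is $|p(x^4\eta^2)\,p(x^2\eta^{-2})|$. This shows that $\beta$ is continuous and that $\beta(0)=1$.

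\paragraph{Real $x$.}
The diagonal entries of $\mathsf M$ are minus the complex conjugates of each other, and $b_0$ is real. Hence
\[
\mathsf M^\dagger\mathsf M=\big(b_0^2+x^2|1-x\eta^2|^2\big)\mathbf 1=|1-x^3\eta^2|^2\,\mathbf 1 .
\]
By \eqref{pdef} the denominator also equals $|1-x^3\eta^2|$, so $\beta=1$. Moreover $|w|=1$ on the unit circle, which is therefore $\cC$. By Lemma~\ref{lem:geom}(iii), $|E|\le|k|<1$ on it. So the interval $-1<x<1$ lies in $\cM$.

\paragraph{Complex $x$.}
Let $r=|x|\le\frac3{20}$. This disc lies in $\Omega$, because $\frac3{20}<e^{-\pi/2}$. We have
\[
\|x^{3/2}\sL\|\le\sqrt{(1+r^2)(1+r^4)}+r(1+r)<1.1845
\]
and
\[
\frac1{|p(x^4\eta^2)\,p(x^2\eta^{-2})|}\le\prod_{n\ge1}\frac{1+r^{2n+3}}{1-r^{2n+1}}<1.004 ,
\]
so $\beta<1.19$. On the unit circle, \eqref{wE} gives
\[
|E|\le4r\prod_{n\ge1}\Big(\frac{1+r^{4n}}{1-r^{4n-2}}\Big)^4<0.6\times1.024^4<0.66 .
\]
This includes $|k|=|E(-1)|$. Thus $\beta^2|k|<0.94$, and the disc lies in $\cM$. Finally, $|\m|\ge7$ implies $r+r^{-1}\ge7$, and hence $r<\frac3{20}$.

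\end{document}
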